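# Uniform and Core Phases of the Optimization Hamiltonian in Clustered Exponential Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park and Yook proposed an exponential random graph that penalizes each node for missing a target degree $q$ and a target clustering $\gamma$, and studied it by simulation. We solve this model at fixed couplings as the number of nodes $n$ grows. For $(\ln n)^{2+\eta}\le q\le n^{1/3-\eta}$ we obtain the free energy up to $o(1)$ per edge and prove a first-order transition at an explicit degree coupling. Above it both targets are met, and the network consists of near-cliques of size $\sqrt\gamma\,q$. Below it, in particular for the linear degree Hamiltonian, a core of $\sqrt{\gamma nq}$ hubs forms and the typical degree falls to $(1-\sqrt\gamma)q$. For $q\le(\ln n)^{2-\eta}$, including fixed $q$, almost every node misses its triangle target whatever the fixed couplings.

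## I. Introduction

Deciding whether a feature of a network is significant requires an ensemble that reproduces a few of its observables and is otherwise random. Exponential random graphs provide one in the manner of the canonical ensemble: a graph $G$ has probability $e^{-H(G)}/Z$, where the graph Hamiltonian $H$ encodes the observables [1]. This works well for degrees and badly for clustering. A linear reward for triangles drives the graph abruptly into a condensed state [2], even when the degrees are frozen [3].

Park and Yook [4] replaced the reward by a penalty on each node's deviation from a target clustering. In simulations with 500 nodes and mean degree 10, the linear degree Hamiltonian then produced a dense core of high-degree nodes. An optimization degree Hamiltonian preserved the degrees up to fairly high clustering, and they regarded the resulting networks as free of unintended local structure. Related Hamiltonians serve as numerical null models [5].

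The rigorous results that we know concern global constraints. Following Collet and Eckmann [6], van der Hoorn, Lippner and Mossel [7] found the leading entropy of $d$-regular graphs with many triangles for $\ln d=o(\ln n)$. Their triangles gather in near-cliques of size about $d+1$, and the rest of the graph is almost triangle-free. At bounded mean degree, Chakraborty, van der Hofstad and den Hollander [8] tuned the number of nodes in triangles with a coupling of order $\ln n$. Cook and Dembo [9] described sparse models built from total subgraph counts, and Liu, Liu and Lu [10] computed free energies of the sparse edge–two-star–triangle model. None of these works prescribes the clustering of every node.

Here we determine when the Hamiltonian of Ref. [4] meets its targets and what networks it generates. Its two phases have the same leading entropy, so the calculation must be accurate to $o(1)$ per edge, with no restriction on the degrees.

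## II. Degree Hamiltonians and the cost of an edge

Let $\Gamma$ be the set of simple graphs on $n$ labelled nodes with $M=nq/2$ edges, where $q=q(n)$ is an integer and $2\le q\le n^{1/3}$. Node $v$ has neighborhood $\partial v$ and degree $k_v$. The *volume* of a set of nodes is the sum of their degrees. For a common target $q$, the linear and optimization degree Hamiltonians are

$$H_{LD}=-\sum_v k_v\ln q,\qquad H_{OD}=\beta_d\sum_v|k_v-q| .$$

The first is constant on $\Gamma$, so it is the case $\beta_d=0$ of the second. With $L=\ln(n/q)\asymp\ln n$ we have $\ln|\Gamma|=ML+O(M)$, so an unconstrained edge carries entropy about $L$.

We need two counting tools. The first is a standard use of the configuration model [11].

**Lemma 1.** *Let $G_0$ be a graph on $N\le n$ nodes with degrees $O(f)$, where $2\le f\le N$ and $Nf$ is even. There are at least*

$$\exp\Big[\frac{Nf}{2}\ln\frac{eN}{f}-O(N\ln f+f^2\ln n)\Big]$$

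*ways to add $Nf/2-O(f^2)$ edges to $G_0$, at most $f$ at each node, while creating only $O(f^3)$ triangles.*

*Proof.* Give each node $f$ stubs and pair them uniformly. Any $j\le3$ specified pairs occur with probability $O((Nf)^{-j})$. The expected number of loops, repeated edges and edges already in $G_0$ is therefore $O(f^2)$, and that of new triangles is $O(f^3)$. By Markov's inequality, a third of the $(Nf-1)!!$ pairings obey both bounds. Erase the offending pairs. Each resulting graph comes from at most $f!^N n^{O(f^2)}$ pairings, and Stirling's formula finishes the proof. ∎

The second tool expresses the fact, central to Refs. [6,7], that edges in triangles are cheap to describe. Suppose $q\to\infty$, and put

$$\delta=\max(q^{-1/2}\ln q,\;L^{-2}),\qquad \kappa_v=\max(k_v,q),$$

so that $\sum_v\kappa_v\le2nq$. Call $v$ a *hub* if $k_v\ge qe^{L/3}$. An edge $uv$ is *free* if its ends have fewer than $\delta q$ common neighbors. For any other edge let

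$$\rho_{uv}=\max\Big\{\frac{|W|}{\max_{w\in W}\kappa_w}:\ W\subseteq\partial u\cap\partial v,\ |W|\ge\delta q\Big\},$$

and call it *tight* if $\rho_{uv}\ge\delta^2$ and *loose* otherwise. The *cost* $\ell$ of a free, loose or tight edge is $L$, $L/2$ or $0$, respectively.

Three kinds of edge are *wasteful*: free edges at a hub, loose edges between two hubs, and loose edges whose ends have at least $\delta q$ common neighbors that are not hubs. The reduced cost $\ell^-$ is $\ell-L/6$ on wasteful edges and $\ell$ on the others.

**Lemma 2.** *Consider the graphs in $\Gamma$ with maximum degree $O(\sqrt{ML})$, and let $1\le m\le M$ and $X\ge0$. The number of sets $E'$ of at most $m$ node pairs that occur in such a graph as edges of total reduced cost at most $X$ is at most*

$$\exp\big[X+m\ln(M/m)+O(m\ln L+\delta ML)\big].$$

*Proof.* We reveal a small part of the graph, as in container arguments [12], and predict the rest by a sampled version of the resource-allocation index [13]. Put each node into a set $S$ independently with probability $\delta$, and let

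$$p_{uv}=\frac{\kappa_u\kappa_v}{nq}+\frac1\delta\sum_{w\in S\cap\partial u\cap\partial v}\frac1{\kappa_w}.$$

Call a non-free edge *missed* if $p_{uv}<\rho_{uv}/2$. By Chernoff's bound for $|S\cap W|$, this has probability at most $e^{-\delta^2q/8}\le\delta$. Hence some $S$ has volume at most $6\delta M$ and misses at most $3\delta M$ edges.

Record the degrees, the set $S$, the edges at $S$, the missed edges, and which missed edges belong to $E'$. There are $e^{O(\delta ML)}$ possible records. The record determines $p$, and $\sum_{u<v}p_{uv}\le7M$.

Every edge $e$ that is not missed satisfies $p_e\ge L^{-c}e^{-\ell^-(e)}$ for a constant $c$:

- A free edge has $p\ge e^{-L}$, and $p\ge e^{-2L/3}$ if it meets a hub.
- A tight edge has $p\ge\delta^2/2$.
- A loose edge has $\rho\ge\delta q/O(\sqrt{ML})\ge L^{-3}e^{-L/2}$. If it is wasteful, then $p\ge\delta e^{-L/3}/2$.

The sum of $\prod_e p_e$ over all sets of $j\le m$ pairs is at most $(7M)^j/j!\le(7eM/m)^m$. The edges of $E'$ that are not missed have product at least $L^{-cm}e^{-X}$. This bounds the number of choices for them given the record, and proves the lemma. ∎

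## III. Robustness of the degrees under targeted clustering

Let $t_v$ be the number of triangles at $v$. The local and global clustering coefficients are $C_v=t_v/\binom{k_v}2$ and $\widetilde C=\sum_vt_v/\sum_v\binom{k_v}2$. We study the composite Hamiltonian of Ref. [4],

$$H=\beta_d\sum_v|k_v-q|+\beta_c\sum_vD_v,\qquad D_v=\Big|t_v-\gamma\binom{k_v}2\Big|,$$

with $Z=\sum_{G\in\Gamma}e^{-H(G)}$. The constants $\beta_d\ge0$, $\beta_c>0$, $0<\gamma<1$ and $\eta>0$ are fixed. Write

$$\sigma=\sqrt\gamma,\qquad\bar\sigma=1-\sigma,\qquad \beta^*=\frac{\bar\sigma\,(\sigma-\ln\bar\sigma)}{4\sigma}.$$

"Typically" means with probability tending to one, and "almost all nodes" means all but $o(n)$. A *near-clique* is a node set with edge density $1-o(1)$.

**Theorem 1.** *Let $(\ln n)^{2+\eta}\le q\le n^{1/3-\eta}$. Then*

$$\frac{\ln Z}{M}=\bar\sigma\ln\frac{en}{\bar\sigma q}+4\sigma\max(\beta^*-\beta_d,0)+o(1).\tag{1}$$

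*Typically $\widetilde C=\gamma+o(1/q)$, almost all nodes have $C_v=\gamma+o(1)$, and the following holds.*

*(a) Uniform phase, $\beta_d>\beta^*$. Almost all nodes have degree $(1+o(1))q$ and lie in disjoint near-cliques of size $(\sigma+o(1))q$. Such a node has all but a vanishing fraction of its triangles inside its near-clique.*

*(b) Core phase, $\beta_d<\beta^*$. There is a near-clique of $(\sigma+o(1))\sqrt{nq}$ nodes, each of degree $(1+o(1))\sqrt{nq}$. Almost all other nodes have degree $(\bar\sigma+o(1))q$ and send a fraction $\sigma+o(1)$ of their edges to this core.*

**Theorem 2.** *Let $q\le(\ln n)^{2-\eta}$. Typically almost all nodes have $t_v=o(q^2)$, which for bounded $q$ means $t_v=0$. If also $q\ge c\ln n$ for a constant $c>0$, almost all nodes have $C_v=o(1)$ and degree $(1+o(1))\min(q,k_*)$, where $k_*=L/(2\sigma\beta_c)$.*

Since $-\bar\sigma\ln\bar\sigma<\sigma$, we have $0<\beta^*<1/2$. In the range of Theorem 1, the choice $\beta_d=1$ of Ref. [4] is thus in the uniform phase for every $\gamma$, and the linear Hamiltonian is in the core phase for every $\gamma$.

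Subsections A–D prove Theorem 1. In its range, $\delta L\to0$, $q^{-1/2}=o(\delta)$ and $nL^2=o(M)$.

### A. Two trial ensembles

For a large integer $k$, let $y$ and then $r\ge1$ be the largest integers with $\binom y2\le\gamma\binom k2$ and $\binom y2+\binom{r-1}2\le\gamma\binom k2$. Put $f=k-y-r+1$. Then $y=\sigma k+O(1)$, $r=O(\sqrt k)$, $f=\bar\sigma k+O(\sqrt k)$, and

$$\binom y2+\binom{r-1}2=\gamma\binom k2+O(\sqrt k).\tag{2}$$

Both constructions will use $(1-\delta+o(\delta))n$ nodes and $(1-\delta+o(\delta))M$ edges. The remainder is absorbed as follows. Let $\mathsf K$ denote complete and complete bipartite graphs, and $\square$ the Cartesian product. Choose $i$ with $\binom i2=\gamma\binom{2q}2+O(q)$. The graph $\mathsf K_{i+1}\square\mathsf K_{2q-i,2q-i}$ is $2q$-regular, has $O(q^2)$ nodes, and has energy $O(q)$ per node. Disjoint copies of it, the last one incomplete, hold the spare edges on about half of the spare nodes. Leave the other spare nodes isolated. This adds energy $O(\delta nq+q^4)=o(M)$.

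**Uniform ensemble.** Take $k=q$ and a multiple $N$ of $2(y+1)r$ within $O(q^2)$ of $(1-\delta)n$. Apply Lemma 1 to a disjoint union of copies of $\mathsf K_{y+1}\square\mathsf K_r$ on $N$ nodes. By Eq. (2), the resulting graphs have energy $O(N\sqrt q+q^3)=o(M)$. Hence

$$\ln Z\ge\bar\sigma M\ln\frac{en}{\bar\sigma q}-o(M).\tag{3}$$

**Core ensemble.** Take $k=\lceil\bar\sigma q\rceil$ and $z=\lceil\sqrt q\,\rceil$. The core is a clique of size $K$, a multiple of $2ryz$ within $O(q^2)$ of $\sigma\sqrt{(1-\delta)nq}$. Note that $q^2/K=o(\delta)$. Let $d$ be the largest integer with

$$\Delta:=\binom{K-1}2+d(y-1)-\gamma\binom{K-1+d}2\ge0 .$$

Then $K+d=K/\sigma+O(q)$ and $\Delta=O(K)$. Put $j=\lfloor\Delta/(y-z)\rfloor=O(K/q)$.

Split the core into sets of size $z$, and join each set completely to $j$ auxiliary nodes of its own. There are $O(n/\sqrt q)=o(\delta n)$ auxiliary nodes, each of energy $O(q)$.

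Next take $N=K(d-j)/y=(1-\delta+o(\delta))n$ peripheral nodes. Join them to the core by a bipartite graph with peripheral degrees $y$ and core degrees $d-j$. There are at least $\binom Ky^Ne^{-o(M)}$ such graphs. To see this, let each peripheral node choose $y$ core nodes at random. With probability at least $1/2$, the core degrees deviate from $d-j$ by $O(K^{3/2})$ in total. An overloaded core node always has a neighbor that an underloaded one lacks, so moving $O(K^{3/2})$ edges makes the degrees exact. This repair is at most $n^{O(K^{3/2})}=e^{o(M)}$-to-one.

Finally, connect the periphery by applying Lemma 1 to disjoint copies of $\mathsf K_r$. Averaged over all the bipartite graphs, two peripheral nodes share $O(q^2/K)$ core neighbors. So at least half of the combinations have only $o(M)$ triangles with exactly one core node.

Apart from these triangles, each core node has $D_v\le y$ by the choice of $j$, and Eq. (2) controls the periphery. Thus $\sum_vD_v=o(M)$. The number of edges is

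$$\tfrac12\big(\sigma^2+2\sigma\bar\sigma+\bar\sigma^2\big)(1-\delta+o(\delta))\,nq=(1-\delta+o(\delta))M,$$

as required, and $\sum_v|k_v-q|=4\sigma M+o(M)$. Therefore

$$\begin{aligned}\ln Z&\ge Ny\ln\frac{eK}y+\frac{Nf}2\ln\frac{eN}f-4\sigma\beta_dM-o(M)\\&=\bar\sigma M\ln\frac{en}{\bar\sigma q}+4\sigma(\beta^*-\beta_d)M-o(M).\end{aligned}\tag{4}$$

Equations (3) and (4) give the lower bound in Eq. (1).

### B. The entropy that a node pays for its triangles

Whenever $Z\ge1$, graphs with $H>2ML$ have negligible total probability, and we discard them. The others have maximum degree $O(\sqrt{ML})$, because $t_v\le M$. Group them by $\lceil\sum_e\ell^-(e)\rceil$ and apply Lemma 2 with $m=M$. For any family $\mathcal A$ of them, this gives

$$\ln\sum_{G\in\mathcal A}e^{-H}\le\max_{G\in\mathcal A}\Big[\sum_e\ell^-(e)-H\Big]+O(M\ln L+\delta ML).\tag{5}$$

Call a neighbor $u$ of $v$ *inferior* if $\kappa_u<\delta\kappa_v$, *superior* if $\kappa_u>\kappa_v/\delta$, and a *peer* otherwise. Let $A_v$ and $A'_v$ be the peers joined to $v$ by tight and loose edges, respectively. Let $B_v$ and $B_v'$ be the superiors joined to $v$ by loose and tight edges, respectively. Denote the sizes of these sets by $a,a',b,b'$, and put

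$$\phi_v=a+\tfrac12a'+b+2b'.$$

A tight edge contributes 2 to $\sum_v\phi_v$ and a loose edge contributes 1. Hence

$$\sum_e\ell(e)=ML-\frac L2\sum_v\phi_v.\tag{6}$$

For a node set $U$ spanning $e(U)$ edges, write $\mu(U)=|U|^2-2e(U)$. Define

$$J_v=\mu(A_v)+\mu(B_v)+2ab+\tfrac14a'^2+3b'^2\le3k_v^2 .$$

**Lemma 3.** *Every node satisfies*

$$\phi_v^2\ge2t_v+J_v-2\delta k_v\kappa_v,\tag{7}$$

$$\xi_v:=\phi_v+\sqrt{2D_v}-\sigma k_v+\frac{3\delta\kappa_v}{\sigma}\ \ge\ \frac{J_v}{3k_v},\tag{8}$$

*where the last ratio is read as $0$ if $k_v=0$.*

*Proof.* The number $t_v$ counts edges $uw$ inside $\partial v$. Discard those for which $u$ is inferior, or $vu$ is free, or $vu$ is loose and $w$ is a peer.

Each $u$ accounts for at most $\delta\kappa_v$ discarded edges. This is immediate in the first two cases. In the third, $\delta\kappa_v$ peers adjacent to $u$ would give $\rho_{vu}\ge\delta^2$ and make $vu$ tight.

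The remaining edges lie inside $A_v$, inside $B_v\cup B'_v$, or between $A_v\cup A'_v$ and $B'_v$. Thus

$$2t_v\le a^2-\mu(A_v)+b^2-\mu(B_v)+2b'(a+a'+b)+b'^2+2\delta k_v\kappa_v .$$

Expanding $\phi_v^2$ gives Eq. (7). Since $2t_v\ge\gamma k_v^2-k_v-2D_v$ and $\delta\kappa_v\ge1$, we obtain

$$\phi_v^2+2D_v\ge\gamma k_v^2+J_v-3\delta k_v\kappa_v.\tag{9}$$

Put $s=(\gamma k_v^2+J_v)^{1/2}\in[\sigma k_v,2k_v]$ and $h=3\delta\kappa_v/\sigma$. The right side of Eq. (9) is at least $s(s-h)$, so $\phi_v+\sqrt{2D_v}\ge s-h$. Finally, $s-\sigma k_v=J_v/(s+\sigma k_v)\ge J_v/(3k_v)$. ∎

Insert the definition of $\xi_v$ into Eq. (6), and use $\frac L2\sqrt{2D}\le\frac{\beta_c}2D+\frac{L^2}{4\beta_c}$. In the range of Theorem 1,

$$\sum_e\ell(e)\le\bar\sigma ML-\frac L2\sum_v\xi_v+\frac{\beta_c}2\sum_vD_v+o(M).\tag{10}$$

Let $m_w$ be the number of wasteful edges. By Eqs. (3), (5) and (10), a negligible fraction of $Z$ comes from graphs that violate

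$$\frac L2\sum_v\xi_v+\frac L6m_w+\frac{\beta_c}2\sum_vD_v\le c_1M\ln L,\tag{11}$$

provided the constant $c_1$ is large. We assume Eq. (11) in the next two subsections.

### C. Blocks, satellites and hubs

Set $\epsilon=L^{-1/4}$ and $\zeta=\sqrt\epsilon$. Equation (11) and Cauchy–Schwarz give $\sum_v\sqrt{D_v}=O(M/L)$. By Eq. (8), each of $m_w$, $\sum_vJ_v/k_v$ and $\sum_v|\phi_v-\sigma k_v|$ is then $O(M\ln L/L)$.

Call $v$ *good* if it meets at most $\epsilon k_v$ wasteful edges and

$$k_v\ge\epsilon q,\qquad|\phi_v-\sigma k_v|\le\epsilon k_v,\qquad J_v\le\epsilon^2k_v^2,\qquad D_v\le\epsilon k_v^2 .$$

The other nodes have volume $O(\epsilon M)$.

At a good node, $C_v=\gamma+O(\epsilon)$, and the bound on $J_v$ makes $a'$, $b'$ and $\min(a,b)$ all $O(\epsilon k_v)$. So one of $A_v$, $B_v$ has size $(\sigma+O(\epsilon))k_v$ and $\mu\le\epsilon^2k_v^2$. That set contains all but $O(\epsilon k_v^2)$ of the edges inside $\partial v$. Call $v$ a *clique node* if the set is $A_v$, and a *satellite* if it is $B_v$. No satellite is a hub, since its edges to $B_v$ would all be wasteful.

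**Blocks.** We extract near-cliques in the manner of Reed's dense decomposition [14]. Call an edge $uv$ *solid* if both ends are clique nodes, $u\in A_v$, the node $u$ is nonadjacent to at most $\epsilon k_v$ nodes of $A_v$, and the same holds with $u$ and $v$ exchanged. By the preceding bounds, all but $O(\epsilon M)$ tight edges are solid. For a solid edge we claim

$$k_u=(1+O(\epsilon))k_v,\qquad|A_u\triangle A_v|=O(\epsilon k_v).\tag{12}$$

Suppose $k_u\ge k_v$. The set $A_u\cap\partial v$ spans $(\gamma+O(\epsilon))k_u^2/2$ edges. These are among the $t_v=(\gamma+O(\epsilon))k_v^2/2$ edges inside $\partial v$, which gives the first estimate. All but $O(\epsilon k_v^2)$ of them lie in $A_v$. Hence $|A_u\cap A_v|\ge(\sigma-O(\epsilon))k_v$, which gives the second.

Let $P_v$ be the set of solid neighbors of $v$. Call a clique node a *candidate* if $|A_v\setminus P_v|\le\zeta k_v$. The other clique nodes have volume $O(\zeta M)$. Choose a maximal family of pairwise disjoint sets $P_v$ with $v$ a candidate, and call them *blocks*. By Eq. (12), every member $u$ of a block $P$ satisfies

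$$|P|=(\sigma+O(\zeta))k_u,\qquad|A_u\triangle P|=O(\zeta k_u).\tag{13}$$

If a candidate $v$ lies in no block, $P_v$ meets some block $P$ by maximality. Then $|A_v\triangle P|=O(\zeta k_v)$, so $v$ sends at least $\sigma k_v/2$ tight edges to peers in $P$. By Eq. (13), only $O(\zeta M)$ such edges enter blocks from outside. The clique nodes outside blocks therefore have volume $O(\zeta M)$.

Consequently, all but $O(\zeta M)$ tight edges lie inside blocks, and all but $O(\zeta M)$ pairs inside blocks are tight edges. Let $K$ now denote the largest block size, with $K=1$ if there are no blocks.

**Spokes.** For a satellite $v$, some $u\in B_v$ is joined to $v$ by a non-wasteful edge and is adjacent to all but $O(\epsilon k_v)$ nodes of $B_v$. Fewer than $\delta q=O(\epsilon k_v)$ common neighbors of $u$ and $v$ are non-hubs. Thus all but $O(\epsilon k_v)$ nodes of $B_v$ are hubs.

Call a hub $w$ an *anchor* if it lies in a block and has at most $\zeta k_w$ hub neighbors outside $A_w$. An anchor has at most $(1+O(\zeta))K$ hub neighbors. Free and loose edges between hubs are wasteful, and $\sum_v|B'_v|=O(\epsilon M)$. Hence the hubs that are not anchors have volume $O(\zeta M)$.

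It follows that, except for satellites of total volume $O(\zeta M)$, at least half of $B_v$ consists of anchors. For each such satellite choose an anchor $w_v\in B_v$ adjacent to all but $O(\epsilon k_v)$ nodes of $B_v$. The edges from $v$ to the hubs in $B_v\cap\partial w_v$ are its *spokes*. Let $y_v$ be their number, with $y_v=0$ at all other nodes. All but $O(\zeta M)$ loose edges are spokes.

**Volumes.** Up to an error totalling $O(\zeta M)$, each node therefore spends a fraction $\sigma$ of its edges on its block or on its own spokes. The remaining fraction $\bar\sigma$ consists of incoming spokes at a hub, and of free edges at a non-hub. If $f_v$ is the number of free edges at $v$, then

$$\sum_{v\ \text{non-hub}}|f_v-\bar\sigma k_v|=O(\zeta M).\tag{14}$$

Define $x\in[0,1]$ so that hubs and satellites together have volume $xnq$. Put $F=\sum_vf_v$ and $Y=\sum_vy_v$, and count the spokes from both ends. Up to $O(\zeta M)$,

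$$\begin{gathered}\operatorname{vol}(\text{hubs})=\sigma x\,nq,\qquad\operatorname{vol}(\text{satellites})=\bar\sigma x\,nq,\\ F=\bar\sigma(1-\sigma x)\,nq,\qquad Y=\sigma\bar\sigma x\,nq .\end{gathered}\tag{15}$$

If $K\ge2qe^{L/3}$, Eq. (13) shows that the largest block consists of hubs and has volume $K^2/(\sigma+O(\zeta))$. Otherwise $K^2\le4nqe^{-L/3}$. In either case, for a constant $c_2$,

$$K\le K_x:=\sigma\sqrt{(x+c_2\zeta)\,nq}.\tag{16}$$

### D. The free energy and the transition

The *profile* of a graph lists the numbers $k_v,f_v,y_v$, the satellites, the blocks, the anchors $w_v$, the number of loose edges, and $\lceil\sum_vD_v\rceil$. There are $e^{O(n\ln n)}=e^{o(M)}$ profiles. We count the graphs with a given profile in four steps.

1. Blocks contain $O(M)$ pairs, of which $O(\zeta M)$ are not tight edges. Lemma 2 covers the $O(\zeta M)$ other tight edges. So the tight edges can be chosen in $e^{o(M)}$ ways.
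2. By Lemma 2, the $m'=O(\zeta M)$ loose edges that are not spokes can be chosen in at most $e^{m'L/2+o(M)}$ ways.
3. The free edges can be chosen in at most $(F-1)!!/\prod_vf_v!$ ways.
4. All edges between hubs are now known. The spokes of $v$ end among the hub neighbors of $w_v$, giving at most $[e(1+O(\zeta))K/y_v]^{y_v}$ choices.

The logarithm of the product is at most $\sum_e\ell(e)+Q+o(M)$, where

$$Q=\frac F2\Big(1+\ln\frac F{nq}\Big)-\sum_vf_v\ln\frac{f_v}q+Y\Big(1+\ln\frac K{\sqrt{nq}}\Big)-\sum_vy_v\ln\frac{y_v}q .$$

We use the inequality $f\ln(f/\bar f)\ge f-\bar f+(\sqrt f-\sqrt{\bar f})^2$. Apply it to $f_v$, with $\bar f_v=\bar\sigma^2q$ at satellites and $\bar f_v=\bar\sigma q$ elsewhere. Apply it also to $y_v$ at satellites, with reference value $\sigma\bar\sigma q$. The reference values total $\bar\sigma q$ at every node. With $R=\sum_v(\sqrt{f_v}-\sqrt{\bar f_v})^2$, Eqs. (14) and (15) give

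$$Q\le\frac F2\ln\frac F{nq}-\frac F2-(F+\bar\sigma xnq)\ln\bar\sigma+\bar\sigma nq+Y\ln\frac K{\sigma\sqrt{nq}}-R+o(M).$$

The hubs force $\sum_v|k_v-q|=2\sum_v(k_v-q)_+\ge2\sigma xnq-o(M)$. Combine this with Eqs. (10), (15) and (16). The logarithm of the total weight of a profile is at most

$$\bar\sigma ML+nq\,\psi(x)-R-Y\ln\frac{K_x}K-\frac{\beta_c}2\sum_vD_v+o(M),\tag{17}$$

where

$$\psi(x)=\frac{\bar\sigma}2\Big[(1-\sigma x)\ln(1-\sigma x)+\sigma x\ln x+1+\sigma x-\big(1+(2-\sigma)x\big)\ln\bar\sigma\Big]-2\sigma\beta_dx .$$

The function $\psi$ is continuous and strictly convex on $[0,1]$, so it is maximized only at an endpoint. There,

$$\psi(0)=\frac{\bar\sigma}2(1-\ln\bar\sigma),\qquad\psi(1)=\psi(0)+2\sigma(\beta^*-\beta_d).$$

The three subtracted terms in Eq. (17) are nonnegative. Summing over profiles therefore matches Eqs. (3) and (4), which proves Eq. (1).

The same comparison shows that typically each subtracted term is $o(M)$ and $\psi(x)=\max\psi-o(1)$. Since $\sum_v\binom{k_v}2\ge n\binom q2$, the bound $\sum_vD_v=o(M)$ gives $\widetilde C=\gamma+o(1/q)$.

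From $R=o(M)$ and Cauchy–Schwarz we get $\sum_v|f_v-\bar f_v|=o(M)$. There are only $o(n)$ hubs. By Eq. (14), apart from $o(n)$ nodes, satellites have degree $(\bar\sigma+o(1))q$ and the other nodes have degree $(1+o(1))q$. In particular almost all nodes are good, and so have $C_v=\gamma+o(1)$.

If $\beta_d>\beta^*$, then $x=o(1)$. Almost all nodes then lie in blocks, and Eq. (13) gives (a).

If $\beta_d<\beta^*$, then $x=1-o(1)$, and almost all nodes are satellites. Now $Y\asymp M$, so $K=(1+o(1))K_x=(\sigma+o(1))\sqrt{nq}$. By Eq. (13), the members of the largest block have degree $(1+o(1))\sqrt{nq}$. They account for all but $o(M)$ of the hub volume, and so receive all but $o(M)$ spokes. This gives (b) and completes the proof of Theorem 1. ∎

### E. Small mean degree

We now prove Theorem 2. Jensen's inequality for the uniform measure on $\Gamma$ gives

$$\ln Z\ge\ln|\Gamma|-\tfrac12\beta_c\gamma nq^2-O(M).\tag{18}$$

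By passing to subsequences, it suffices to consider three cases.

**Constant $q$.** Here the claim follows from Ref. [8]. That work shows that in the binomial random graph $G(n,q/n)$, for fixed $\alpha\in(0,1)$, at least $\alpha n$ nodes lie in triangles with probability $\exp[-\frac\alpha3n\ln n+O(n)]$. Conditioning on $M$ edges costs a polynomial factor. By Eq. (18), the weight $e^{-H}$ raises probabilities by at most $e^{O(n)}$, so this probability still tends to zero.

**The range $1\ll q\ll L$.** Now $\ln Z\ge ML-o(ML)$, so Eqs. (5) and (6) show that typically $\sum_v\phi_v=o(M)$. By Eq. (7),

$$\sum_v\sqrt{2t_v}\le\sum_v\big(\phi_v+\sqrt{2\delta}\,\kappa_v\big)=o(nq),$$

which gives the claim.

**The range $q\ge cL$.** The error in Eq. (5) is $o(nL^2)$, and $\delta q=o(L)$. Put $k_0=\min(q,k_*)$ and note that $\sigma L/2=\beta_c\gamma k_*$. We first show that

$$\ln Z\ge ML-\beta_c\gamma n\big(k_0q-\tfrac12k_0^2\big)-o(nL^2).\tag{19}$$

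For $q\le(1+o(1))k_*$ this follows from Eq. (18). Otherwise, set aside $\lceil L^6\rceil$ nodes, or one more if parity requires. Build the uniform ensemble with $k=\lceil L^2\rceil$ on $N$ of the other nodes. On the rest, apply Lemma 1 with empty $G_0$ and $f=\lfloor k_*\rfloor$. Take $N$ to be the largest multiple of $2(y+1)r$ for which the prescribed degrees sum to at most $2M$. The $O(L^5)$ leftover edges form a matching on the reserved nodes.

Then $N=o(n)$ and $Nk=n(q-k_*)+o(nL)$. Up to $o(nL^2)$, this ensemble has entropy $\frac{nL}2[k_*+\bar\sigma(q-k_*)]$ and energy $\frac12\beta_c\gamma nk_*^2$. This proves Eq. (19).

For the upper bound, put $\tau_v=\phi_v/\sigma$ and $g_v=\sqrt{2D_v}/\sigma$. Then

$$\frac{\frac L2\phi_v+\beta_cD_v}{\beta_c\gamma}=k_*\tau_v+\frac{g_v^2}2\ge k_0k_v-\frac{k_0^2}2+k_0(\tau_v+g_v-k_v)+\frac{(g_v-k_0)^2}2 .$$

Here $\tau_v+g_v-k_v=\xi_v/\sigma-3\delta\kappa_v/\gamma$, with $\xi_v\ge0$ and $\sum_v\delta\kappa_v=o(nL)$. Equations (5), (6) and (19) therefore show that typically $\sum_v\xi_v=o(nL)$ and $\sum_v(g_v-k_0)^2=o(nL^2)$. Almost all nodes thus satisfy

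$$g_v=k_0+o(L),\qquad k_v=\tau_v+g_v+o(L),\qquad\delta\kappa_v=o(L).$$

At such a node, Eq. (9) gives $\tau_v^2+g_v^2\ge k_v^2-o(Lk_v)$, so $\tau_vg_v=o(Lk_v)$. Since $g_v\asymp L$, we get $\tau_v=o(k_v)$ and $k_v=k_0+o(L)$. Equation (7) then gives $t_v=o(L^2)$. ∎

## IV. Discussion and Future Directions

The contrast that Park and Yook observed between the two degree Hamiltonians is a true phase transition once the mean degree is large enough. Both phases meet the clustering target and have leading entropy $\bar\sigma L$ per edge. The core has $4\sigma\beta^*$ more entropy per edge and pays $4\sigma\beta_d$ in degree energy. At $\beta_d=\beta^*$ the share of edge ends held by hubs jumps between $\sqrt\gamma$ and zero. The critical coupling does not depend on $\beta_c$; for $\gamma=1/4$ it is $(1+2\ln2)/8\approx0.30$.

Two parts of the numerical picture do not survive in large networks. First, at fixed mean degree and fixed couplings the average local clustering vanishes, so the local clustering seen in Ref. [4] is a finite-size effect. Theorems 1 and 2 place its onset at $q=(\ln n)^{2+o(1)}$. Second, the uniform phase does contain structure that was never specified: it divides into communities of size $\sqrt\gamma\,q$. Communities or cores found in data should be compared with this baseline when the model is used as a null hypothesis.

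We have treated only equilibrium with a common target degree and a common target clustering. The window $q=(\ln n)^{2+o(1)}$, mean degrees beyond $n^{1/3-\eta}$, heterogeneous targets, and the choice of phase exactly at $\beta^*$ remain open. It would also be useful to know how long a Metropolis simulation takes to reach either phase.
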